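# The Price of Length Slack in Length-Constrained Steiner Forest

Claude

*Autonomous unpublished manuscript*

## Abstract

In length-constrained Steiner forest we are given an undirected $n$-vertex graph with edge costs and lengths, $k$ pairs of vertices, and a bound $h$. We want a cheapest subgraph that joins every pair by a path of length at most $h$. An algorithm has *slack* $\alpha$ if its paths may have length $\alpha h$. Polylogarithmic cost ratios were known with slack $O(\log k)$ and were ruled out for slack below $3$. Whether constant slack suffices was open.

We show that the slack needed for a polylogarithmic ratio is $\Theta(\log n/\log\log n)$, unless NP has randomized quasi-polynomial-time algorithms. More generally, the best ratio with slack $\alpha$ is $n^{\Theta(1/\alpha)}$ whenever $\log^{\varepsilon}n\le\alpha\le\log n/\log\log n$. For smaller $\alpha$, including every constant, we determine the exponent up to a factor $(\log\log n)^{O(1)}$. Assuming only $\mathsf{NP}\not\subseteq\mathsf{BPP}$, no polylogarithmic ratio is possible with slack $\log^{1-\varepsilon}n$. These lower bounds hold for unit lengths and costs in $\{0,1\}$.

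The matching upper bound is a deterministic algorithm with slack $O(\kappa)$ and ratio $O(\kappa k^{2/\kappa})$.

## 1 Introduction

An instance of *length-constrained Steiner forest* (LCSF) consists of an undirected graph $G=(V,E)$, nonnegative edge costs $c$ and lengths $\ell$, *demands* $(s_1,t_1),\dots,(s_k,t_k)$, and a bound $h>0$. A subgraph $H$ has *slack* $\alpha$ if
$$\operatorname{dist}_H(s_i,t_i)\le \alpha h\qquad\text{for every } i,$$
where distances are measured by $\ell$. We write $\mathrm{OPT}$ for the least cost of a subgraph with slack $1$. The unit-length case is called *hop-constrained Steiner forest*.

LCSF is the basic multicommodity problem in the design of networks with bounded delay. With no slack it is as hard to approximate as Label Cover [DKR16], so algorithms for it relax the length bound. Chekuri and Jain pointed out how little is known about hardness under constant or polylogarithmic slack [CJ24]. They later proposed constant slack with a polylogarithmic ratio as a goal for length-constrained network design [CJ26]. For LCSF this goal was recently reached in planar graphs [HHJK26]. We answer the corresponding question for general graphs:

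> *How much slack does a polylogarithmic approximation need?*

**Bicriteria approximation.** An *$(\alpha,\rho)$-approximation* returns a subgraph with slack $\alpha$ and cost at most $\rho\cdot\mathrm{OPT}$. The benchmark $\mathrm{OPT}$ gets no slack. A randomized algorithm must succeed with probability at least $2/3$.

**Existing work (upper bounds).** When all demands share a source, Marathe et al. [MRS+98] gave an $(O(\log k),O(\log k))$-approximation. Hershkowitz and Huang [HH25] extended this to the tradeoff $(O(1/\varepsilon),O(n^\varepsilon/\varepsilon))$.

For general demands, polylogarithmic bounds on both parameters follow from junction trees [CHKS10], hop-constrained embeddings [HHZ21, Fil21, TwB26], and oblivious routing [CJ24]. Gholami and Hajiaghayi [GH26] recently obtained $(O(\log k),O(\log k))$, even with a separate bound for each demand. We know of no earlier algorithm for general demands with a polylogarithmic ratio and slack $o(\log k)$.

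**Existing work (lower bounds).** Hershkowitz, Huang, Jain and Korimilli [HHJK26] ruled out ratio $2^{\log^{1-\varepsilon}k}$ for slack below $3$, unless NP has randomized quasi-polynomial-time algorithms. This left open whether slack $3$ already permits a polylogarithmic ratio.

**Our results.** We close the gap between slack $3$ and slack $O(\log k)$.

**Theorem 1.1 (informal).** *Suppose NP has no randomized quasi-polynomial-time algorithms. For every fixed $\varepsilon>0$ and $\log^\varepsilon n\le\alpha\le\log n/\log\log n$, the best polynomial-time ratio for LCSF with slack $\alpha$ is $n^{\Theta(1/\alpha)}$. Slack $\Theta(\log n/\log\log n)$ is necessary and sufficient for a polylogarithmic ratio.*

For every constant slack we rule out ratio $n^{1/(\log\log n)^{O(1)}}$. This improves [HHJK26] in both parameters under the same assumption.

Our bounds do not quite match when $\alpha=\log^{o(1)}n$: a factor $(\log\log n)^{O(1)}$ remains in the exponent. It comes from the query complexity of the PCP we use, and it disappears under the sliding scale conjecture [BGLR93].

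**Related work.** Our reduction routes canonical paths through randomly chosen shared edges and excludes other paths by girth. This scheme comes from Andrews's hardness proof for buy-at-bulk [And04]. Dinitz, Kortsarz and Raz [DKR16] combined Label Cover with large girth to treat spanners. Chalermsook, Jiang, Mukhopadhyay and Nanongkai [CJMN25] obtained bicriteria hardness for directed shortcuts by composing Label Cover with graphs in which designated paths are unique.

In our undirected graph, girth alone does not exclude other short paths. The main work is to control those that remain.

## 2 Preliminaries

Logarithms are base $2$. Paths and cycles are simple. We assume that instances are feasible and that demands are distinct, so $k\le n^2$. Write $\mathsf{BPQP}=\mathsf{BPTIME}(2^{\operatorname{polylog}})$.

### 2.1 Constraint satisfaction problems

A *$q$-CSP* $\Psi$ is a list of $m$ constraints. Each constraint has $q$ distinct variables and a set of accepted tuples of values. We write $R$ for an upper bound on the number of accepted tuples of a constraint, and $d_x$ for the number of constraints containing the variable $x$. Thus $\sum_xd_x=qm$. The value $\operatorname{val}(\Psi)$ is the largest fraction of constraints satisfied by one assignment.

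A reduction from 3SAT has *soundness* $\delta$ if it maps satisfiable formulas to value $1$ and unsatisfiable formulas to value at most $\delta$. We may assume that every constraint accepts some tuple, since otherwise the formula can be rejected at once.

The following two known theorems hold for a sufficiently large absolute constant $A$. In both, $\nu$ is the size of the formula.

**Theorem 2.1 ([MR10, DS14]).** *For all integers $v\ge1$ and $16\le\mu\le\log\nu$, 3SAT reduces to a $2$-CSP with $m\le\nu^{Av}$, $R\le2^{v\mu^A}$, and soundness $\mu^{-8v}$. The running time is polynomial in these bounds on $m$ and $R$.*

To obtain this form, start from the Moshkovitz–Raz projection game with soundness $1/\mu$. It has polynomially many constraints and alphabet size $2^{\operatorname{poly}(\mu)}$. Dinur and Steurer show that $u$ parallel repetitions of a projection game of value at most $\delta$ have value at most $(4\delta)^{u/4}$. Take $u=64v$.

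**Theorem 2.2 ([DHK15]).** *For every integer $q\ge(\log\log\nu)^A$, 3SAT reduces in time $\nu^{O(q)}$ to a $q$-CSP with $m\le\nu^A$, $R\le\nu^{Aq}$, and soundness $\nu^{-1/A}$.*

Here there is one constraint per random string of the PCP verifier, padded to arity $q$ with dummy variables. The *sliding scale conjecture* implies that Theorem 2.2 holds with a constant $q$.

### 2.2 Main results

**Theorem 2.3 (Lower bound).** *There are absolute constants $\gamma,\Gamma>0$ for which the following hold, even on instances with unit lengths and costs in $\{0,1\}$. Fix $\varepsilon\in(0,1)$. Let $\alpha=\alpha(n)$ be a positive integer, computable in time $\operatorname{poly}(n)$, with $\alpha\le\gamma\log n$ for large $n$.*

1. *If $\mathsf{NP}\not\subseteq\mathsf{BPP}$, there is no polynomial-time $(\log^{1-\varepsilon}n,\ \log^bn)$-approximation for any constant $b$.*
2. *If $\mathsf{NP}\not\subseteq\mathsf{BPQP}$ and $\alpha\ge\log^\varepsilon n$, there is no quasi-polynomial-time $(\alpha,\ n^{\gamma/\alpha})$-approximation.*
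3. *If $\mathsf{NP}\not\subseteq\mathsf{BPQP}$, there is no quasi-polynomial-time $(\alpha,\ n^{1/(\alpha(\log\log n)^\Gamma)})$-approximation. If the sliding scale conjecture also holds, this ratio can be replaced by $n^{\Omega(1/\alpha)}$.*

**Theorem 2.4 (Upper bound).** *Let $k\ge2$, and let $1\le\kappa\le\lceil\log k\rceil$ be an integer.*

1. *LCSF has a deterministic polynomial-time $(O(\kappa),\ O(\kappa k^{2/\kappa}))$-approximation.*
2. *If each demand has its own bound $h_i>0$, there is a Las Vegas polynomial-time $(O(\kappa),\ O(\kappa^2k^{3/\kappa}\log k))$-approximation.*

Theorem 1.1 follows. For $\alpha\le\log n/\log\log n$ we have $\alpha\le n^{1/\alpha}$, so the ratios in Theorem 2.3(2) and Theorem 2.4(1) are both $n^{\Theta(1/\alpha)}$. For $b\ge 1$, ratio $\log^bn$ is impossible with slack $\lfloor(\gamma/b)\log n/\log\log n\rfloor$. Conversely, $\kappa=\Theta(\log k/(\varepsilon\log\log k))$ gives ratio $O(\log^{1+\varepsilon}k)$.

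## 3 Overview of Techniques

**A first attempt.** Represent each possible value of each variable by a large *pool* of unit-cost edges. Represent each constraint by many demands. For every accepted tuple, give the demand a *canonical path* through one random edge from each corresponding pool. The remaining edges of this path are free.

A satisfying assignment gives a solution that buys one pool per variable. If the pools are large, deleting a few demands removes all short cycles from the incidence graph between demands and pool edges. One might now expect every short path between the ends of a demand to be canonical.

**Bypasses.** This expectation is false, because two canonical paths of the same demand form a short cycle. Suppose a demand owns one fully bought canonical path, and another that lacks a single edge $f$. Then any path can bypass $f$ by going around this cycle. The bypass may complete further cycles, which give further bypasses. With large slack this can continue for many rounds.

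**Repeating the labels.** We let a canonical path pass through a *group* of $r$ independent edges from each of its pools. For suitable $r$, a small subset of a pool contains fewer than half as many groups as edges.

Given a solution, we enlarge it in two ways. First, we complete every pool of which it owns a substantial fraction. Second, we repeatedly complete any group that lacks one edge. The second step at most doubles the solution inside each remaining pool, however long it runs. This is the counting argument familiar from expander codes [SS96].

After the enlargement, no canonical path lacks exactly one edge. A minimal-counterexample argument extends this property to all short cycles. Bypasses therefore disappear, and every demand must own a canonical path. The completed pools then give short lists of values, from which we decode an assignment.

Canonical paths have length $O(qr)$, so slack $\alpha$ requires girth $O(\alpha qr)$. When $q$ and $r$ are constant, a gap $g$ costs a factor $g^{O(\alpha)}$ in size. This gives the exponent $1/\alpha$.

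## 4 Lower Bounds

All three parts of Theorem 2.3 follow from one reduction.

**Theorem 4.1.** *Let $\Psi$ be a $q$-CSP with $m$ constraints, each accepting between $1$ and $R$ tuples. Let $g\ge4$ and $\alpha\ge1$ be integers, and put*
$$Z=\log m+\frac{\alpha q\log^2(gqR)}{\log g}.$$
*In randomized time $2^{O(Z)}$ one can construct a number $K$ and an LCSF instance with $2^{O(Z)}$ vertices, unit lengths and costs in $\{0,1\}$, with the following properties.*

- *(Completeness.) If $\operatorname{val}(\Psi)=1$, then $\mathrm{OPT}\le K$.*
- *(Soundness.) If $\operatorname{val}(\Psi)\le g^{-4q}$, then with probability at least $4/5$ every subgraph with slack $\alpha$ costs more than $gK$.*

### 4.1 The construction

Set
$$z=4gq,\qquad \Lambda=zR,\qquad r=4+\Big\lceil\frac{2\log(100\Lambda)}{\log g}\Big\rceil,\qquad h=2qr+1,\qquad T=\alpha h+1,$$
$$\sigma=qrR,\qquad \Delta=r\Lambda\sigma^2,\qquad M=100\,qmR\,\Delta^T,\qquad K=qmM.$$

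**Pools.** A *label* is a pair $(x,a)$ such that some accepted tuple gives the variable $x$ the value $a$. There are at most $qmR$ labels. For each label, create a pool $F_{x,a}$ of $d_xM$ edges of cost $1$. All pool edges are vertex-disjoint, and each has a designated first and second endpoint.

**Demands.** For each constraint, create $zM$ demands. This gives $k_0=zmM$ demands in total. Each demand $D$ has two new terminals $s_D,t_D$.

**Canonical paths.** Let $D$ belong to a constraint on $x_1,\dots,x_q$. For each accepted tuple $(a_1,\dots,a_q)$ and each $j$, make $r$ uniformly random *draws* from $F_{x_j,a_j}$. These $r$ draws form a *group*. All draws in the construction are independent.

The canonical path of $D$ for this tuple starts at $s_D$, traverses the $qr$ drawn edges in order from first to second endpoint, and ends at $t_D$. To join these pieces we add $qr+1$ edges of cost $0$, called the *connectors of $D$*. The path has $h$ edges.

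A demand makes at most $\sigma$ draws. A pool $F=F_{x,a}$ is used by at most $d_xzMR=\Lambda|F|$ groups.

**Removing short cycles.** Let $I$ be the bipartite multigraph between demands and pool edges, with one edge per draw. A cycle of $I$ is *short* if it contains at most $T$ demands. Two parallel edges count as a cycle. Delete every demand that lies on a short cycle, together with its terminals and connectors. The remaining graph and demands form the instance $G$, with length bound $h$.

The draws of a surviving demand are distinct, so its canonical paths are internally vertex-disjoint. Two surviving demands share at most one pool edge. In particular, $G$ has no parallel edges.

**Size.** We have $r=O(\log(gqR)/\log g)$, $\Delta=(gqR)^{O(1)}$ and $T=O(\alpha qr)$. Hence $\log M=O(Z)$. The size and construction time are polynomial in $M$.

**Completeness.** Given a satisfying assignment $\psi$, buy all connectors and the pools $F_{x,\psi(x)}$. This costs $\sum_xd_xM=K$ and includes a canonical path for every demand.

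### 4.2 Two properties of the random instance

**Lemma 4.2.** *With probability at least $4/5$, both of the following hold.*

- *(P1) More than $3k_0/4$ demands survive.*
- *(P2) For every pool $F$ and every nonempty $Y\subseteq F$ with $|Y|\le2|F|/g$, fewer than $|Y|/2$ groups have all their draws in $Y$.*

*Proof.* For (P1), fix a demand $D$. A cycle through $D$ with $j$ demands is described by distinct draws $\omega_1,\omega_1',\dots,\omega_j,\omega_j'$. The draws $\omega_i,\omega_i'$ belong to one demand, which is $D$ for $i=1$. The draws $\omega_i'$ and $\omega_{i+1}$ have the same outcome, with indices taken cyclically. These $j$ coincidences involve disjoint pairs of draws, so they are independent.

There are at most $\sigma^2$ choices for $\omega_1,\omega_1'$. If $\omega_i'$ is drawn from $F$, there are at most $r\Lambda|F|$ candidates for $\omega_{i+1}$, and each coincides with it with probability $1/|F|$. There are then at most $\sigma$ choices for $\omega_{i+1}'$. The coincidence closing the cycle has probability at most $1/M$. Thus $D$ is deleted with probability at most
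$$\sum_{j=1}^T\frac{\sigma^2(r\Lambda\sigma)^{j-1}}{M}\le\frac{2\Delta^T}{M}\le\frac1{50}.$$
By Markov's inequality, (P1) fails with probability at most $0.08$.

For (P2), fix a pool of size $P\ge M$ and an integer $1\le y\le2P/g$. Put $b=\lceil y/2\rceil$. The probability that some $y$-element subset contains $b$ groups is at most
$$\binom Py\binom{\Lambda P}{b}\Big(\frac yP\Big)^{rb}
\le\Big(\frac{eP}y\Big)^{2b}\Big(\frac{2e\Lambda P}y\Big)^b\Big(\frac yP\Big)^{rb}
=\Big(2e^3\Lambda\Big(\frac yP\Big)^{r-3}\Big)^b.$$
Since $y/P\le2/g\le g^{-1/2}$, the choice of $r$ gives $(y/P)^{r-4}\le1/(100\Lambda)$. The probability is therefore at most $(y/(2P))^b\le y2^{-y/2}/M$. Its sum over $y$ is less than $9/M$. A union bound over the at most $qmR$ pools shows that (P2) fails with probability at most $0.09$. ∎

From now on, demands, groups and canonical paths are those that survive in $G$.

### 4.3 Closed sets admit no bypasses

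Call a set $S^*$ of pool edges *closed* if no group has exactly one edge outside $S^*$. This subsection proves the following deterministic statement.

**Lemma 4.3.** *Let $S^*$ be closed. Suppose $s_D$ and $t_D$ are joined by a path with at most $\alpha h$ edges that uses only connectors and edges of $S^*$. Then $D$ has a canonical path whose pool edges all lie in $S^*$.*

A *pool chord* of a path or cycle $Q$ is a pool edge that is not in $Q$ but has both endpoints on $Q$.

**Claim 4.4.** *Suppose $Q$ has at most $T$ edges and no pool chord. If $Q$ is a cycle, it is the union of two canonical paths of one demand. If $Q$ is an $s_D$–$t_D$ path, it is a canonical path of $D$.*

*Proof.* List the connectors of $Q$ in order, cyclically if $Q$ is a cycle. Pool edges form a matching, so consecutive connectors either meet at a vertex or are separated by one pool edge.

Suppose two consecutive connectors belong to different demands. They cannot meet at a terminal, so both touch a common pool edge $f$. Both demands are then adjacent to $f$ in $I$. Call this a *switch at $f$*.

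Different switches occur at different pool edges. Indeed, $Q$ visits each vertex at most once, and if it visits both endpoints of $f$, it traverses $f$.

If there is a switch, the sequence of demands returns to its start. For a path, this holds because the first and last connectors belong to $D$. We obtain a closed walk
$$D_1,f_1,D_2,f_2,\dots,D_j,f_j,D_1$$
in $I$, with $j\le T$, distinct $f_i$, and distinct consecutive demands. This walk repeats no edge, so it contains a short cycle. All demands on short cycles were deleted, a contradiction.

Hence all connectors of $Q$ belong to one demand. Every pool edge of $Q$ touches one of them, so $Q$ lies in the union of that demand's canonical paths. These paths are internally vertex-disjoint, and the claim follows. ∎

Call a pool edge *missing* if it is outside $S^*$. The pool edges of a canonical path are partitioned into groups. Since $S^*$ is closed, no canonical path has exactly one missing edge.

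**Claim 4.5.** *No cycle of $G$ with at most $T$ edges has exactly one missing edge.*

*Proof.* Let $Q$ be a shortest counterexample, with missing edge $f$.

Suppose $Q$ has a pool chord $e$. The chord forms a cycle with each of the two arcs of $Q$ between its endpoints. Both cycles are shorter than $Q$, because $G$ has no parallel edges. If $e$ is not missing, the cycle containing $f$ is a counterexample. If $e$ is missing, the other cycle is a counterexample. Either case contradicts minimality.

So $Q$ has no pool chord. By Claim 4.4, it consists of two canonical paths. One of them has exactly one missing edge, which is impossible. ∎

*Proof of Lemma 4.3.* Let $Q$ be a shortest $s_D$–$t_D$ path with no missing edge. It has at most $T-1$ edges. A pool chord in $S^*$ would shorten it. A missing pool chord would close a cycle forbidden by Claim 4.5. Thus $Q$ has no pool chord, and Claim 4.4 shows that it is canonical. ∎

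### 4.4 Soundness

Assume (P1), (P2) and $\operatorname{val}(\Psi)\le g^{-4q}$. Suppose for contradiction that some subgraph has slack $\alpha$ and cost at most $gK$. Let $S$ be its set of pool edges, so $|S|\le gK$. Call a pool $F$ *heavy* if $|S\cap F|\ge|F|/g$, and *light* otherwise.

**Claim 4.6.** *There is a closed set $S^*\supseteq S$ that fully contains at most $|S|$ groups from light pools.*

*Proof.* Put every heavy pool entirely into $S^*$.

For a light pool $F$, start with $Y=S\cap F$ and let $y_0=|S\cap F|$. While some group from $F$ has exactly one edge outside $Y$, add that edge to $Y$. If $y_0=0$, nothing is added, because a group has $r\ge2$ distinct edges.

Suppose $y_0\ge1$. Each step completes a new group. After $y_0$ steps, $Y$ would have $2y_0\le2|F|/g$ edges and contain at least $y_0$ groups, contrary to (P2). So the process stops with $|Y|<2y_0$. By (P2), the final $Y$ contains fewer than $y_0$ groups.

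Put each final $Y$ into $S^*$. Every group lies within one pool, so $S^*$ is closed. Summing over the light pools gives the bound. ∎

Let $L(x)=\{a:F_{x,a}\text{ is heavy}\}$. Call a constraint on $x_1,\dots,x_q$ *covered* if it accepts a tuple in $L(x_1)\times\dots\times L(x_q)$. The next claim is the standard rounding of lists to an assignment.

**Claim 4.7.** *At most $m/2$ constraints are covered.*

*Proof.* A heavy pool of $x$ contains at least $d_xM/g$ edges of $S$. Therefore
$$\sum_{\text{constraints }C}\ \sum_{x\in C}|L(x)|=\sum_xd_x|L(x)|\le\frac{g|S|}{M}\le g^2qm.$$
At most $m/4$ constraints have $\sum_{x\in C}|L(x)|>4g^2q$. For every other constraint, the AM–GM inequality gives $\prod_{x\in C}|L(x)|\le(4g^2)^q$.

Assign each variable independently a uniform value from its list, or any value if the list is empty. A covered constraint of the second kind is satisfied with probability at least $(4g^2)^{-q}$. Hence the number of such constraints is at most
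$$(4g^2)^q\operatorname{val}(\Psi)\,m\le(4/g^2)^q\,m\le m/4.\qquad∎$$

By Lemma 4.3, every demand has a canonical path whose pool edges lie in $S^*$. There are two possibilities.

- All pools on this path are heavy. Then the demand's constraint is covered. By Claim 4.7, there are at most $k_0/2$ such demands.
- Some pool on the path is light. Then the demand owns one of the groups counted in Claim 4.6. There are at most $|S|\le gqmM=k_0/4$ such demands.

So at most $3k_0/4$ demands survive, contradicting (P1). This proves Theorem 4.1. ∎

### 4.5 Proof of Theorem 2.3

Given a formula of sufficiently large size $\nu$, we build a CSP, apply Theorem 4.1, and run the supposed approximation algorithm. We accept if its output has slack $\alpha$ and cost at most $gK$.

If the algorithm has slack at most $\alpha$ and ratio at most $g$, satisfiable formulas are accepted with probability at least $2/3$. Unsatisfiable formulas are accepted with probability at most $1/5$. It remains to choose the parameters. Theorem 2.1 meets the soundness requirement with $q=2$ and $g=\mu^v$.

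**Part 1.** Use Theorem 2.1 with $\mu=\lceil(\log\nu)^{\varepsilon/(4A)}\rceil$ and a constant $v$ such that $g=\mu^v\ge\log^{b+1}\nu$. Apply the reduction with slack $\alpha=\lceil\log^{1-\varepsilon/2}\nu\rceil$.

Then $\log(gqR)=O(\log^{\varepsilon/4}\nu)$, so $Z=O(\log\nu)$. The reduction takes polynomial time, and $\log n=O(\log\nu)$. In particular, $\log^{1-\varepsilon}n\le\alpha$ and $\log^bn\le g$.

**Part 2.** Let $n=2^{\lceil(\log\nu)^{1/\varepsilon}\rceil}$, so that $\alpha=\alpha(n)\ge\log\nu$. Use Theorem 2.1 with $\mu=16$. For any $v$ we have $\log g=4v$ and $\log(gqR)=O(v)$. Hence
$$Z=O(v\log\nu+\alpha v)=O(\alpha v).$$
The instance therefore has at most $2^{C_1\alpha v}$ vertices, for an absolute constant $C_1$.

Set $\gamma=1/C_1$ and $v=\lfloor\gamma\log n/\alpha\rfloor\ge1$. Add isolated vertices to reach exactly $n$ vertices. Since $v\ge\gamma\log n/(2\alpha)$, the gap is $g=16^v\ge n^{\gamma/\alpha}$. The whole procedure takes time quasi-polynomial in $\nu$.

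**Part 3.** Let $n=2^{\lceil\log^3\nu\rceil}$ and $\alpha=\alpha(n)$. If $\alpha\ge\log\nu$, the construction of Part 2 already gives gap $n^{\gamma/\alpha}$.

Otherwise, set $q=\lceil(\log\log n)^A\rceil$. For a large constant $C_2$, pad the formula to size $\nu'$, where
$$\log\nu'=\Big\lfloor\frac{\log n}{C_2\,\alpha q^4}\Big\rfloor .$$
We have $\nu\le\nu'\le n$, because $\alpha<\log\nu$ and $q=(\log\log\nu)^{O(1)}$.

Use Theorem 2.2 and take $g=\lfloor(\nu')^{1/(4Aq)}\rfloor$, so that the soundness is at most $g^{-4q}$. Then $\log g=\Theta(\log\nu'/q)$ and $\log(gqR)=O(q\log\nu')$. Hence $Z=O(\alpha q^4\log\nu')$. For large $C_2$ the instance has at most $n$ vertices, and we pad it to $n$. Its gap satisfies
$$\log g=\Omega\Big(\frac{\log n}{\alpha q^5}\Big).$$
This proves the bound with $\Gamma=5A+1$. Under the sliding scale conjecture, the same calculation applies with constant $q$. ∎

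## Appendix A. Upper Bounds

We prove Theorem 2.4. To treat both parts together, give each demand its own bound and sort the demands so that $h_1\le\dots\le h_k$. Let $\beta=\lceil k^{1/\kappa}\rceil\ge2$.

### A.1 An overview

We use $\kappa$ scales of cost. At each scale we greedily choose *portals*, whose number is bounded in terms of $\mathrm{OPT}$ by a packing argument. We then cluster demands that share portals into trees of depth $O(\kappa)$, and connect all portals of a tree to one hub.

A route to the hub must climb both the tree and the cost scales. Climbing all scales again at each tree level would give slack $O(\kappa^2)$. Instead, we let a route drop at most one scale for each tree level that it climbs. The two contributions to the slack then add.

### A.2 Portals

We use the usual rounding for restricted shortest paths [Has92]. Given $u,v$ and $H>0$, round each length to $\lfloor n\ell(e)/H\rfloor$. Let $\mathrm{Path}(u,v,H)$ be a cheapest $u$–$v$ path of rounded length at most $n$, with cost $\infty$ if there is none. It can be computed in polynomial time. Its true length is at most $2H$, and it costs no more than any $u$–$v$ walk of length at most $H$.

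Let $Q_i=\mathrm{Path}(s_i,t_i,h_i)$ and $\lambda=\max_ic(Q_i)\le\mathrm{OPT}$. Define
$$\theta_j=\lambda\beta^{j-\kappa}\qquad(0\le j\le\kappa).$$
Then $\theta_0\le\mathrm{OPT}/k$. Buy $Q_i$ for every demand with $c(Q_i)\le\theta_0$, at total cost at most $\mathrm{OPT}$, and discard these demands. Each remaining demand $i$ has a *class* $\operatorname{cl}(i)\in\{0,\dots,\kappa-1\}$, defined by
$$\theta_{\operatorname{cl}(i)}<c(Q_i)\le\theta_{\operatorname{cl}(i)+1}.$$

Treat terminals of different demands as distinct objects. For each level $j<\kappa$, scan the terminals of demands of class at least $j$, in the order of the demands. Handle a terminal $u$ of demand $i$ as follows.

- If an existing level-$j$ portal $p$ has $c(\mathrm{Path}(u,p,2h_i))\le2\theta_j$, set $\pi_j(u)=p$. This path is the level-$j$ *access path* of $u$.
- Otherwise, create a level-$j$ portal $\pi_j(u)$ at $u$, with a trivial access path.

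Thus the access path has length at most $4h_i$ and cost at most $2\theta_j$. The *portals of $i$* are $\pi_j(s_i)$ and $\pi_j(t_i)$ for $j\le\operatorname{cl}(i)$. Give each level-$j$ portal weight $\theta_j$, and let $W$ be the total weight of all portals.

**Lemma A.1.** $W\le2\kappa\cdot\mathrm{OPT}$.

*Proof.* Fix a level $j$ and an optimal solution. For a portal created by a terminal $u$ of demand $i$, follow the optimal solution's path of length at most $h_i$ from $u$ to the other terminal. This path costs more than $\theta_j$. Let $U$ be the set of its vertices reached at cost less than $\theta_j$. The path edges that follow these vertices cost at least $\theta_j$ in total. Charge the portal to those edges.

The sets $U$ of different level-$j$ portals are disjoint. A common vertex would give a walk between the portals of cost less than $2\theta_j$ and length at most $2h_i$, where $i$ is the demand of the later portal. That portal would not have been created.

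So an edge is charged at most once from each endpoint, and level $j$ has weight at most $2\,\mathrm{OPT}$. ∎

### A.3 From a forest of demands to a solution

A *demand forest* is a rooted forest on the remaining demands with two properties. Every non-root demand shares a portal with its parent, and its length bound is at least its parent's.

A *station* is a triple $(\mathcal T,d,p)$ such that some demand at depth $d$ in the tree $\mathcal T$ has the portal $p$. Its *representative* is such a demand with the smallest length bound. The *load* of the forest is the sum, over all stations, of the weight of the station's portal.

**Lemma A.2.** *Given a demand forest of depth at most $L$ and load $Y$, one can find in polynomial time a solution with slack $40L+20\kappa+8$ and cost at most $9\beta Y+5\,\mathrm{OPT}$.*

*Proof.* Any two portals or terminals of a demand $i$ are joined by a walk using at most two access paths and $Q_i$. Call this *crossing $i$*. It has length at most $10h_i$ and cost at most
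$$4\theta_{\operatorname{cl}(i)}+\theta_{\operatorname{cl}(i)+1}\le3\theta_{\operatorname{cl}(i)+1}.$$
The *hub* of a tree is the source terminal of its root.

We buy one walk, called a *link*, for each station $(\mathcal T,d,p)$. Let $j$ be the level of $p$. Let $i_0$ be the representative and $i_1,\dots,i_d$ its successive ancestors. Put $p_0=p$, let $p_a$ be a portal shared by $i_{a-1}$ and $i_a$, and let $p_{d+1}$ be the hub.

Let $b$ be the least index in $\{0,\dots,d\}$ with $\operatorname{cl}(i_b)\ge j+1-b$. If there is none, put $b=d+1$. The link first crosses $i_0,\dots,i_{b-1}$, from $p_0$ to $p_b$. If $b=d+1$, it ends at the hub. Otherwise, $p_b$ is a portal of some terminal $u$ of $i_b$, and the link continues along two access paths of $u$ to
$$p'=\pi_{j'}(u),\qquad j'=\max\{0,\ j+1-b\}.$$
This portal exists because $j'\le\operatorname{cl}(i_b)$.

*Cost.* For $a<b$ we have $\operatorname{cl}(i_a)\le j-a$. The crossings therefore cost at most $\sum_{a<b}3\theta_{j+1-a}\le6\theta_{j+1}$. If $b\le d$, then $p_b$ has level at most $j$, so the last two access paths cost at most $2\theta_j+2\theta_{j+1}\le3\theta_{j+1}$. Hence the link costs at most $9\beta\theta_j$, and all links together cost at most $9\beta Y$.

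We also buy all level-$0$ access paths, at cost at most $4k\theta_0\le4\,\mathrm{OPT}$. Adding the discarded demands gives the claimed cost.

*Length.* Give the station the potential $\Phi=2d+\kappa-1-j\ge0$. We show by induction on $\Phi$ that the links join $p$ to the hub within length $10(\Phi+1)h_{i_0}$.

If $b=d+1$, the link itself reaches the hub and has length at most $10(d+1)h_{i_0}$. Otherwise, it has length at most $10(b+1)h_{i_0}$ and ends at the station $(\mathcal T,d-b,p')$. That station has potential
$$2(d-b)+\kappa-1-j'\le\Phi-(b+1).$$
Its representative has length bound at most $h_{i_b}\le h_{i_0}$. The induction hypothesis completes the step.

Finally, each terminal of a demand $i$ reaches its level-$0$ portal within length $4h_i$. From there it reaches the hub of $i$'s tree within length $10(2L+\kappa)h_i$. Adding the routes of the two terminals gives the claimed slack. ∎

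### A.4 A common length bound

Here the ordering condition on a demand forest holds automatically. We build the forest by ball growing, as in Awerbuch and Peleg [AP90].

*Proof of Theorem 2.4(1).* Among the demands not yet placed in a tree, choose a root of maximum class $j$. Let $B_0$ contain only this root. Let $B_{d+1}$ consist of the unplaced demands that share a portal with a member of $B_d$. Write $w_d$ for the total weight of the distinct portals of $B_d$.

Stop at the first $d$ with $w_{d+1}\le\beta w_d$. Make $B_{d+1}$ into a breadth-first tree, and repeat on the unplaced demands.

We have $w_0\ge\theta_j$ and $w_d\le4k\theta_j\le\beta^{\kappa+2}\theta_j$. So $d\le\kappa+2$, and the tree has depth at most $\kappa+3$.

Demands that share a portal have depths differing by at most one. The tree therefore has load at most $2w_{d+1}\le2\beta w_d$. No demand left unplaced has a portal of $B_d$, so the values $w_d$ of all trees sum to at most $W$.

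The total load is at most $2\beta W\le4\kappa\beta\cdot\mathrm{OPT}$. Lemma A.2 gives slack $60\kappa+128$ and ratio $36\kappa\beta^2+5=O(\kappa k^{2/\kappa})$. ∎

### A.5 Individual length bounds

Now the trees must respect the order of the demands. We use random shifts, as in Linial and Saks [LS93] and Miller, Peng and Xu [MPX13].

*Proof of Theorem 2.4(2).* Draw an arc $i\to i'$ whenever $i<i'$ and the two demands share a portal. Let $\delta$ denote directed hop distance in this graph. Give each demand $x$ an independent integer $\xi_x\ge0$ with $\Pr[\xi_x\ge y]=\beta^{-y}$.

The *bid* of $x$ at $i$ is $\xi_x-\delta(x,i)$. The *score* of $i$ is its largest bid, which is nonnegative. The *center* of $i$ is the smallest $x$ making that bid.

If $i$ has center $x\ne i$, let its parent $i'$ be its predecessor on a shortest path from $x$. The bid of $x$ at $i'$ is one more than at $i$. No bid drops by more than one along the arc $i'\to i$. So $x$ is a highest bidder at $i'$, and every highest bidder at $i'$ is one at $i$. Hence $i'$ also has center $x$. We obtain a demand forest in which $i$ has root $x$ and depth $\xi_x-\operatorname{score}(i)$.

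With probability at least $1-k\beta^{-\kappa-2}\ge3/4$, all shifts are at most $\kappa+1$. Then all depths and scores lie in $\{0,\dots,\kappa+1\}$.

Put $X=\beta^2\ln(4k(\kappa+2))$. Fix $i$ and $y\in\{0,\dots,\kappa+1\}$, and condition on the set of demands bidding at least $y-1$ at $i$. Each of them independently bids at least $y+1$ with probability at least $\beta^{-2}$. Thus the probability that this set has more than $X$ members while $i$ has score $y$ is at most $e^{-X/\beta^2}$. By a union bound, with probability at least $3/4$ this happens for no $i$ and $y$.

Both good events can be checked, and they hold together with probability at least $1/2$. Resample until they hold.

Fix a portal $p$ and a score $y$. Let $i$ be the last demand with this portal and score. Every other such demand has an arc to $i$, so its center bids at least $y-1$ at $i$. These demands therefore have at most $X$ distinct centers. A center and a score determine a tree and a depth, so $p$ occurs in at most $(\kappa+2)X$ stations.

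The load is at most $(\kappa+2)XW=O(\kappa^2\beta^2\log k)\cdot\mathrm{OPT}$. Lemma A.2 gives slack $O(\kappa)$ and ratio $O(\kappa^2k^{3/\kappa}\log k)$. ∎

## Appendix B. Open Problems

For constant slack, can a fixed polynomial ratio be ruled out assuming only $\mathsf P\ne\mathsf{NP}$? Our reduction is randomized, and to give such a ratio it needs a constant-arity CSP with polynomially small soundness. It also remains to determine the constant in the exponent of $n^{\Theta(1/\alpha)}$.
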